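\documentclass[pre,preprint,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Inertia and attraction of interacting cavity solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that well-separated Kerr cavity solitons at high detuning move as a chain of massive particles with friction, and calculate the force between neighbors in closed form. The equations of motion hold for any number of solitons, with error bounds that are uniform in the cavity loss and across the transition from monotone to oscillatory tails. The known first-order drift law for pairs is their overdamped limit. When the tails are monotone the solitons are stable and purely attractive, so that every cluster released at rest contracts in finite time. This answers a question left open by Leshem et al., who found only repulsion for monotone tails. When the tails are oscillatory we obtain the bond lengths of the well-separated pair molecules, and prove that pairs are captured there permanently. We also show that, at sufficiently weak loss, the drift coefficient is attractive for every pump strength at which the lossless soliton exists.
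\end{abstract}
\maketitle

\section{Introduction}
A pumped Kerr resonator can store several solitons at once \cite{herr}. The solitons act on each other through their tails, and this weak interaction decides whether they collide, drift apart, or bind into molecules and crystals \cite{cole}.

Leshem et al.\ \cite{leshem} recently derived the interaction for a pair of Lugiato-Lefever solitons at $\pm\xi$, by projecting the tail overlap on the adjoint translation mode. They obtained the asymptotic drift law $d\xi/dt=be^{-2\sigma\xi}$ for monotone tails with decay rate $\sigma$, and a sinusoidally modulated law for oscillatory tails. The coefficients are integrals over numerically computed waveforms. In all their examples $b$ was positive, and they left open whether pure attraction is possible. The deformation of the solitons was assumed to stay small and slow, and the extension to more than two solitons was argued heuristically.

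Oscillatory interaction potentials for this model were first obtained by perturbative and variational methods \cite{malomed,cai,bsa,parra}; see also \cite{wabnitz}. High-order dispersion has been treated by projection \cite{vladimirov} and by momentum balance \cite{decker}. Silvestri et al.\ \cite{silvestri} used a formally derived overdamped chain to reconstruct the force from numerical spectra of soliton crystals. On the rigorous side, Bengel \cite{bengel} proved the stability of the highly detuned soliton, and Bengel and de Rijk \cite{bdr} constructed stable stationary multisolitons. Both works let loss and pump tend to zero at a fixed ratio, a limit in which the tails oscillate. Rigorous equations of motion are known for pulses in parabolic systems \cite{ei,zelik}, where they are of first order. For the conservative nonlinear Schr\"odinger equation they are of second order, and in-phase solitons attract \cite{karpman,gordon,holmer}.

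Here we solve the interaction problem at high detuning, for any number of solitons and uniformly down to zero loss. We keep the velocity of each soliton as a dynamical variable, and we prove the bound on the deformation that the reduction requires. The result is Newton's law with friction, Eq.~\eqref{eq:newton}, with the explicit force \eqref{eq:F}--\eqref{eq:coef}. It shows that pure attraction does occur, it fixes the amplitude and phase of the oscillatory interaction, and it shows when the first-order law fails.

In section \ref{sec:eom} we construct the soliton and its slow modes, project the wave equation on them, and control the deformation by an energy estimate. In section \ref{sec:tail} we evaluate the force from the soliton tails, state the resulting equations of motion, and deduce the long-time dynamics for both kinds of tails. Section \ref{sec:conc} contains our conclusions and the limits of their validity.

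\section{The soliton equations of motion}\label{sec:eom}
\subsection{Highly detuned solitons and their slow modes}
We use the Lugiato-Lefever equation on the line, normalized as in \cite{leshem},
\begin{equation}
\psi_t=-\Bigl(\delta+\frac i2\Bigr)\psi+\frac i2\psi_{xx}+i|\psi|^2\psi-\frac{ih}2\ ,
\end{equation}
so that $1/(2\delta)$ is the detuning in units of the loss rate. Let $\psi_c$ be the continuous-wave pedestal. We take $c=|\psi_c|$ as the pump parameter, with $|h|^2=c^2[(1-2c^2)^2+4\delta^2]$. The substitution $\psi=\psi_c(1-u/c)$ gives
\begin{equation}\label{eq:u}
u_t=-\delta u+\frac i2(u_{xx}-u)+ig(u)\ ,\qquad g(u)=|u-c|^2(u-c)+c^3\ .
\end{equation}
Except in section \ref{sec:finite} we assume that
\begin{equation}\label{eq:regime}
0<c\le c_0\ ,\qquad 0\le s\equiv\frac{4\delta}{\pi c}\le s_0\ ,
\end{equation}
where $s_0<1$ is arbitrary and $c_0$ is small. To leading order, $s=1$ is the existence boundary of the soliton.

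Complex numbers are regarded as plane vectors with $z\cdot\tilde z=\re(z^*\tilde z)$, so that the Jacobian $Dg$ is a real symmetric matrix. We write $\langle f,\tilde f\rangle=\int f\cdot\tilde f\,dx$ for the inner product, $\omega(f,\tilde f)=\langle if,\tilde f\rangle$ for the symplectic form, and $\|f\|$ for the $H^1$ norm. Constants $C$, and those implied by $O(\cdot)$, are independent of $c$, $\delta$ and $t$. The letter $\Gamma$ stands for a constant bounded by a fixed power of $1/c$. Both may change from line to line.

The linearization of \eqref{eq:u} at a stationary solution $U$ is $\mathcal A-\delta$, where
\begin{equation}
\mathcal A=-i\mathcal H\ ,\qquad \mathcal H=\tfrac12(1-\partial_x^2)-Dg(U)\ ,\qquad \omega(\mathcal Af,\tilde f)=\langle\mathcal Hf,\tilde f\rangle\ .
\end{equation}
For $c=\delta=0$ we have $U=e^{i\phi}Q$ with $Q=\sech x$, and the following facts are known \cite{weinstein}. Zero is an isolated eigenvalue of $\mathcal A$. Its generalized eigenspace is spanned by $e^{i\phi}$ times the odd functions $Q'$, $ixQ$ and the even functions $iQ$, $(xQ)'$, of which the first and third span the kernel. On the $\omega$-orthogonal complement of these four modes,
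\begin{equation}\label{eq:weinstein}
\langle f,\mathcal Hf\rangle\ge\|f\|^2/C\ .
\end{equation}
The operators inverted below have the same Fredholm properties in Sobolev spaces with weight $\cosh\nu x$, for any fixed $\nu<1$. Estimates of single-soliton functions are understood in these spaces. They therefore hold pointwise, derivatives included, with a factor $e^{-\nu|x|}$.

The stationary equation is
\begin{equation}\label{eq:stat}
\tfrac12(U-U'')-|U|^2U=i\delta U-c(2|U|^2+U^2)+c^2(2U+U^*)\ .
\end{equation}
We solve it by the usual reduction (cf.\ \cite{bengel}), now including $s=0$. Put $U=e^{i\phi}(Q+\tilde Q)$ with $\tilde Q$ even and orthogonal to $iQ$. The part of \eqref{eq:stat} orthogonal to $ie^{i\phi}Q$ determines $\tilde Q=O(c)$ as a smooth function of $(c,s,\phi)$. Since $\int Q^2=2$ and $\int Q^3=\pi/2$, the remaining part, divided by $\pi c/2$, reads $s+\sin\phi=O(c)$. The implicit function theorem gives an even soliton
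\begin{equation}
U=e^{i\phi}Q+O(c)\ ,\qquad \phi=-\arcsin s+O(c)\ .
\end{equation}
The generalized kernel continues to an odd and an even invariant plane of $\mathcal A$, and \eqref{eq:weinstein} persists on their $\omega$-orthogonal complement.

The odd plane describes motion. Translation symmetry gives $(\mathcal H-i\delta)U'=0$. The bordered problem $(\mathcal H+i\delta)V+mU'=-iU'$, $\langle V,U'\rangle=0$, for an odd function $V$ and a real number $m$, is invertible at $c=0$ and hence for small $c$. Its inner product with $U'$ shows that $m=0$. Thus
\begin{equation}\label{eq:V}
\mathcal AU'=\delta U'\ ,\qquad \mathcal AV=-U'-\delta V\ ,\qquad V=ie^{i\phi}xQ+O(c)\ .
\end{equation}
We define the soliton mass $M$ and the mode $Y$ by
\begin{equation}
M=\omega(V,U')=1+O(c)\ ,\qquad Y=U'+2\delta V\ .
\end{equation}
Since $\mathcal AY=-\delta Y$, the function $iY$ is a multiple of the adjoint zero mode used in \cite{leshem}.

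The even plane describes phase locking. Let $P$ be its spectral projection, and take the basis $e_1=P(iU)=iU+O(c)$, $e_2=e^{i\phi}(xQ)'+O(c)$. Equation \eqref{eq:stat} implies $\mathcal H(iU)=i[i\delta U+c(U^2-2|U|^2)+2c^2U^*]$, and $\mathcal He_2=-e^{i\phi}Q+O(c)$. Hence
\begin{equation}\label{eq:even}
\langle e_k,\mathcal He_l\rangle=\begin{pmatrix}-\frac\pi2c\cos\phi+O(c^2)&O(c)\\O(c)&-1+O(c)\end{pmatrix}\ .
\end{equation}
This matrix is negative definite, with eigenvalues below $-c/C$. Since $\omega(e_2,e_1)=1+O(c)$, the eigenvalues of $\mathcal A$ in this plane are $\pm i\Omega$, with $\Omega^2=\frac\pi2c\cos\phi+O(c^2)$.

For a soliton moving with velocity $v$ we replace $\mathcal H$ by
\begin{equation}
\mathcal H(v)=\tfrac12(1-\partial_x^2)-Dg(U+vV)+iv\partial_x\ .
\end{equation}
On the circles of radius $\Omega/2$ around $\pm i\Omega$ the resolvent of $\mathcal A$ is bounded by $\Gamma$, as is seen from Cramer's rule in the two planes. For $|v|\le1/\Gamma$ these circles therefore define a rank-two spectral projection $P(v)$ of $-i\mathcal H(v)$, with $P(0)=P$. The contour is symmetric about the origin, so that $\omega(P(v)f,\tilde f)=\omega(f,P(v)\tilde f)$. It follows that $\mathcal B(v)=-2\mathcal H(v)P(v)$ is symmetric, and that for every $f$
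\begin{equation}\label{eq:B}
\omega(f,P(v)f)=0\ ,\qquad\langle\mathcal B(v)f,i\mathcal H(v)f\rangle=0\ ;
\end{equation}
the second identity is the first one applied to $i\mathcal H(v)f$. Both $\mathcal B$ and $\partial_v\mathcal B$ map $L^2$ into the weighted spaces with norm at most $\Gamma$.

Adding $\mathcal B(0)$ to $\mathcal H$ reverses the sign of \eqref{eq:even}. The form $\langle f,(\mathcal H+\mathcal B(0))f\rangle$ is therefore coercive on the $\omega$-orthogonal complement of the odd plane, and by \eqref{eq:B} it decays as $e^{-2\delta t}$ under the linearized flow. In the odd plane the linearization has eigenvalues $0$ and $-2\delta$. The soliton is thus linearly stable for every $\delta>0$ in the range \eqref{eq:regime}.

\subsection{The evolution of multisoliton waveforms}
We consider solutions of \eqref{eq:u} with $H^2$ data, which exist as long as $\|u\|$ is bounded, and write them as
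\begin{equation}\label{eq:ansatz}
u=W+w\ ,\qquad W=\sum_{j=1}^N(U_j+v_jV_j)\ ,\qquad \omega(U_j',w)=\omega(V_j,w)=0\ .
\end{equation}
A subscript $j$ on a function or operator means translation to $\xi_j(t)$. The gaps are $r_j=\xi_{j+1}-\xi_j$, with $r_0=r_N=\infty$. Since $M\ne0$, the constraints determine $\xi_j$ and $v_j$ as $C^1$ functions of time while the gaps are large and $v$ and $w$ are small.

The size of the interaction may change greatly during the evolution. We measure it with a $C^1$ comparison function $q(t)$, which may be chosen to depend on the solution. Fix $A\ge1$ and $0<\gamma\le1/10$, and suppose that on an interval $0\le t\le T$
\begin{equation}\label{eq:hyp}
\begin{gathered}
0<q\le c^p\ ,\qquad \delta+2\dot q/q\ge(\delta+q)/A\ ,\\
e^{-r_j}\le Aq^2\ ,\qquad |v_j|\le Aq\ ,\qquad \|w(0)\|\le Aq(0)^2\ .
\end{gathered}
\end{equation}
The exponent $p$ will be taken large and $c_0$ small, depending only on $s_0$, $N$, $A$ and $\gamma$. The differential inequality holds for all time if $A\ge2$ and $q\le\delta$ is constant. For arbitrary $\delta$ it holds for $q=q_0/(1-q_0t/A)$.

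Let $\mu=q^{2-\gamma/2}$. Since $\nu$ can be taken arbitrarily close to 1, a product of single-soliton functions with different centers is $O(\mu)$, and it is $O(\mu^2)$ if the centers are not neighbors. We assume for the moment that $\|w\|\le q^{3/2}$. This assumption is removed in section \ref{sec:energy}.

Substituting \eqref{eq:ansatz} in \eqref{eq:u} and using \eqref{eq:V}, we find
\begin{align}
w_t&=-\delta w-i\mathcal H_Ww+f\ ,\label{eq:w}\\
f&=R+\sum_j\bigl[\alpha_j(U_j'+v_jV_j')-\beta_jV_j\bigr]+O(\|w\|^2)\ ,\\
R&=ig(W)-i\sum_j\bigl[g(U_j)+v_jDg(U_j)V_j\bigr]+\sum_jv_j^2V_j'\ .
\end{align}
Here $\mathcal H_W=\frac12(1-\partial_x^2)-Dg(W)$, $\alpha_j=\dot\xi_j-v_j$, and $\beta_j=\dot v_j+2\delta v_j$. Every term of $R$ contains an overlap or two velocity factors, so that
\begin{equation}\label{eq:R}
\|R\|+\|\partial_{\xi_j}R\|\le C\mu\ ,\qquad\|\partial_{v_j}R\|\le Cq\ .
\end{equation}

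We now differentiate the constraints $\omega(Z_j,w)=0$, where $Z$ is $U'$ or $V$. The odd plane is invariant under $\mathcal A$, so that $\omega(Z_j,i\mathcal H_Ww)=O(q\|w\|)$, and
\begin{equation}
\omega(Z_j,\alpha_jU_j'-\beta_jV_j+R)=O\bigl(q(\|w\|+|\alpha|+|\beta|)\bigr)\ .
\end{equation}
It follows first that $\alpha_j,\beta_j=O(\mu)$, and then that
\begin{equation}\label{eq:mod}
M\alpha_j=-\omega(V_j,R)+O\bigl(q(\mu+\|w\|)\bigr)\ ,\quad M\beta_j=-\omega(U_j',R)+O\bigl(q(\mu+\|w\|)\bigr)\ .
\end{equation}
Since $g$ is a cubic polynomial, the terms of $R$ can be sorted according to their contribution to $\omega(Z_j,R)$.
\begin{enumerate}
\item Terms that involve only soliton $k$ equal $v_k^2$ times a function that is even about $\xi_k$, up to $O(q^3)$. The even part drops out by parity if $k=j$, and contributes $O(q^2\mu)$ otherwise.
\item Cross terms with a velocity factor contribute $O(q\mu)$.
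\item Cross terms with at least two factors centered away from $\xi_j$ contribute $O(\mu^2)$. Indeed, together with $Z_j$ they contain either three different centers or two overlaps.
\item The remaining terms add up to $i\mathcal V_j\sum_{k\ne j}U_k$, where $\mathcal V=Dg(U)-Dg(0)$. Those with $|k-j|>1$ contribute $O(\mu^2)$.
\end{enumerate}
The two neighbors enter with opposite signs because $Z$ is odd. Defining
\begin{equation}\label{eq:I}
I_Z(r)=-M^{-1}\langle\mathcal VZ,U(\cdot-r)\rangle\ ,
\end{equation}
and noting that $\beta_j+2\delta\alpha_j=\dot v_j+2\delta\dot\xi_j$, we obtain
\begin{equation}\label{eq:pre}
\begin{split}
\dot\xi_j-v_j&=I_V(r_j)-I_V(r_{j-1})+O\bigl(q(\mu+\|w\|)\bigr)\ ,\\
\dot v_j+2\delta\dot\xi_j&=I_Y(r_j)-I_Y(r_{j-1})+O\bigl(q(\mu+\|w\|)\bigr)\ .
\end{split}
\end{equation}

\subsection{The size of the deformation}\label{sec:energy}
Damping alone would give a bound of order $\mu/\delta$ on $w$, which is useless at weak loss. We use instead the quadratic form
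\begin{equation}
\mathcal Q=\Bigl\langle w,\mathcal H_Ww+i\zeta w_x+\sum_j\mathcal B_j(v_j)w\Bigr\rangle\ ,
\end{equation}
and denote the associated symmetric bilinear form by $\mathcal Q(\cdot,\cdot)$. The middle term is a localized momentum of the kind used in \cite{mmt}. The velocity field in it is
\[
\zeta=v_1+\sum_{j<N}(v_{j+1}-v_j)\chi\bigl((x-x_j)/\ell\bigr)\ ,
\]
where $x_j$ is the midpoint of gap $j$, $\chi$ rises smoothly from 0 to 1 on $[-1,1]$, and $\ell\ge1$ is a constant chosen below.

To see that $\mathcal Q$ is positive, let $w^\perp=w-\sum_jP_jw$. This function is $\omega$-orthogonal to all $4N$ slow modes up to $O(\mu\|w\|)$, so that
\begin{equation}
\mathcal Q=\langle w^\perp,\mathcal H_Ww^\perp\rangle-\sum_j\langle P_jw,\mathcal H_jP_jw\rangle+O(\Gamma q\|w\|^2)\ .
\end{equation}
We split $w^\perp$ among the solitons with cutoffs that vary on the scale of the gaps and whose squares sum to one. Applying \eqref{eq:weinstein} to each piece costs errors $o(1)\|w^\perp\|^2+O(\mu\|w\|^2)$ as the gaps become large. Together with \eqref{eq:even} this gives, for large $p$,
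\begin{equation}\label{eq:coercive}
\|w^\perp\|^2+c\|w\|^2\le C\mathcal Q\ ,
\end{equation}
with $C$ independent of $\ell$.

Writing $\mathcal G=Dg(W)$, using \eqref{eq:w} and integrating by parts, we find
\begin{equation}\label{eq:dQ}
\begin{split}
\dot{\mathcal Q}={}&-2\delta\mathcal Q+2\mathcal Q(w,f)-\int\bigl(\zeta_x|w_x|^2-\tfrac14\zeta_{xxx}|w|^2\bigr)dx\\
&+\bigl\langle w,i\zeta_tw_x-(\mathcal G_t+\zeta\mathcal G_x)w\bigr\rangle\\
&+\sum_j\Bigl[2\langle\mathcal B_jw,\dot\xi_jw_x-i\mathcal H_Ww\rangle+\dot v_j\langle w,\partial_v\mathcal B_jw\rangle\Bigr]\ .
\end{split}
\end{equation}
On the support of $\zeta_x$ we have $w-w^\perp=O(\mu^{1/2}\|w\|)$. By \eqref{eq:coercive} the integral is therefore at most $Cq\mathcal Q/\ell$ in modulus, with $C$ independent of $\ell$ for small $c_0$. The quantities $\dot v_j$, $\zeta_t$ and
\[
W_t+\zeta W_x=\sum_j\bigl[(\zeta-\dot\xi_j)(U_j'+v_jV_j')+\dot v_jV_j\bigr]
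\]
are all $O(\delta q+\mu)$, because $\zeta=v_j$ near soliton $j$. In the last line of \eqref{eq:dQ},
\[
\dot\xi_jw_x-i\mathcal H_Ww=-i\mathcal H_j(v_j)w+\alpha_jw_x+i\bigl[\mathcal G-Dg(U_j+v_jV_j)\bigr]w\ .
\]
The first term drops out by \eqref{eq:B}, and the third is localized at the other solitons. The last two lines of \eqref{eq:dQ} are thus bounded by $\Gamma(\delta q+\mu)\mathcal Q$.

It remains to estimate the source term. By \eqref{eq:mod}, $f=R^\perp+f_1+f_2$, where
\begin{equation}
R^\perp=R-M^{-1}\sum_j\bigl[\omega(V_j,R)U_j'-\omega(U_j',R)V_j\bigr]\ ,
\end{equation}
$f_1$ is a combination of the $U_j'$ and $V_j$ with coefficients $O(q(\mu+\|w\|))$, and $\|f_2\|\le C(q\mu+q^{3/2}\|w\|)$. The constraints and $PZ=0$ imply $\mathcal Q(w,Z_j)=O(\Gamma q\|w\|)$, so that
\begin{equation}
|\mathcal Q(w,f_1+f_2)|\le\Gamma\bigl(q\mu+q^{3/2}\|w\|\bigr)\|w\|\ .
\end{equation}
The contribution of $R^\perp$ is larger, but it is almost a total time derivative. Let $S=R^\perp-2\sum_jP_jR^\perp$. Then $\omega(R^\perp,S)=0$ by \eqref{eq:B}, while \eqref{eq:R} gives $\|S\|\le C\mu$ and $\|S_t\|\le C(\delta+q)\mu$. Hence
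\begin{equation}
\begin{split}
\mathcal Q(w,R^\perp)&=\langle\mathcal H_Ww,S\rangle+O(\Gamma q\mu\|w\|)\ ,\\
\langle\mathcal H_Ww,S\rangle&=\omega(w_t+\delta w-f,S)=\frac{d}{dt}\omega(w,S)+O\bigl((\delta+q)\mu(\mu+\|w\|)\bigr)\ .
\end{split}
\end{equation}

The corrected energy $\mathcal E=\mathcal Q-2\omega(w,S)$ therefore obeys
\begin{equation}
\dot{\mathcal E}\le-2\delta\mathcal E+(\delta+q)\bigl[(C/\ell+\Gamma q^{1/2})\mathcal Q+\Gamma\mu(\mu+\|w\|)\bigr]\ .
\end{equation}
By \eqref{eq:coercive} and Young's inequality, $\Gamma\mu\|w\|$ is bounded by an arbitrarily small fixed multiple of $\mathcal Q$ plus $\Gamma\mu^2$. In particular $\mathcal Q\le2\mathcal E+\Gamma\mu^2$. We choose $\ell$ and then $p$ so large that the square bracket is at most $\mathcal E/(2A)+\Gamma\mu^2$. Now \eqref{eq:hyp} implies $2\delta+2\dot\mu/\mu\ge3(\delta+q)/(2A)$, so that $y=\mathcal E/\mu^2$ satisfies
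\begin{equation}
\dot y\le(\delta+q)(\Gamma-y/A)
\end{equation}
whenever it is positive. Since $y(0)\le\Gamma$, we conclude that $y\le\Gamma$, and therefore
\begin{equation}\label{eq:wbound}
\|w\|\le\Gamma\mu\ .
\end{equation}
The powers of $1/c$ in $\Gamma$ do not depend on $p$, so that $\Gamma\mu\le q^{2-\gamma}$ for large $p$. This is strictly better than the provisional bound $\|w\|\le q^{3/2}$, which holds initially. By continuity \eqref{eq:wbound} holds on the whole interval $[0,T]$.

\section{Tail asymptotics and the force law}\label{sec:tail}
The two tail exponents of a highly detuned soliton are close to each other, and they merge at $\delta=c^2$. We keep both by working with a matrix exponent. Equation \eqref{eq:stat} can be written as
\[
U''=\mathsf K^2U-2\tilde g(U)\ ,\qquad \mathsf K^2z=(1-4c^2-2i\delta)z-2c^2z^*\ ,
\]
with $\tilde g(U)=g(U)-Dg(0)U$. The square root close to the identity is $\mathsf K=\kappa-\mathsf D$, where
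\begin{equation}
\mathsf Dz=\frac{c^2z^*+i\delta z}{\kappa}\ ,\qquad \mathsf D^2=\lambda^2\equiv\frac{c^4-\delta^2}{\kappa^2}\ ,\qquad\kappa^2+\lambda^2=1-4c^2\ .
\end{equation}
Here $0<1-\kappa=O(c^2)$, and the tail exponents are $\kappa\pm\lambda$. From the representation $U(x)=\mathsf K^{-1}\int e^{-\mathsf K|x-x'|}\tilde g(U(x'))\,dx'$ and $\int e^xQ^3dx=2$ we get, for all real $x$ and any fixed $\nu\in(1/2,1)$,
\begin{equation}\label{eq:a}
U(x)=e^{-\mathsf Kx}a+O(e^{-2\nu x})\ ,\qquad a=\mathsf K^{-1}\!\int e^{\mathsf Kx}\tilde g(U)\,dx=2e^{i\phi}+O(c)\ .
\end{equation}
We insert this expression for $U(r-x)$ in \eqref{eq:I}. Since $\mathcal VZ$ decays at any fixed rate below 2,
\begin{equation}\label{eq:d}
I_Z(r)=d_Z\cdot e^{-\mathsf Kr}a+O(e^{-2\nu r})\ ,\qquad d_Z=-M^{-1}\!\int e^{\mathsf K^\top x}\mathcal VZ\,dx\ .
\end{equation}
At $c=0$ we have $\mathcal VY=e^{i\phi}(Q^3)'$, so that $d_Y=2e^{i\phi}+O(c)$. Also $d_V=O(1)$.

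Let $F(r)=d_Y\cdot e^{-\mathsf Kr}a$ and $G(r)=d_V\cdot e^{-\mathsf Kr}a$. Because $\mathsf D^2$ is a scalar,
\begin{equation}\label{eq:F}
F(r)=e^{-\kappa r}\Bigl(b_0\cosh\lambda r+b_1\frac{\sinh\lambda r}{\lambda}\Bigr)\ ,
\end{equation}
with $b_0=d_Y\cdot a$ and $b_1=d_Y\cdot\mathsf Da=4c^2\cos2\phi+O(c^3+c\delta)$. Since $c^2\sin^2\phi=O(\delta^2+c^4)$, the coefficients are
\begin{equation}\label{eq:coef}
b_0=4+O(c)\ ,\qquad b_1=4c^2+O(c^3+c\delta)\ .
\end{equation}
The function $G$ has the same form, with coefficients $O(1)$ and $O(c^2+\delta)$.

Combining \eqref{eq:pre}, \eqref{eq:wbound} and \eqref{eq:d}, we arrive at our main result. \emph{Given $s_0$, $N$, $A$ and $\gamma$, there are $c_0$ and $p$ such that, for all parameters \eqref{eq:regime} and on any interval $[0,T]$ on which \eqref{eq:hyp} holds, $\|w\|\le q^{2-\gamma}$ and}
\begin{equation}\label{eq:newton}
\begin{split}
\dot\xi_j&=v_j+G(r_j)-G(r_{j-1})+O(q^{3-\gamma})\ ,\\
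\dot v_j+2\delta\dot\xi_j&=F(r_j)-F(r_{j-1})+O(q^{3-\gamma})\ .
\end{split}
\end{equation}
\emph{The error constants do not depend on $c$, $\delta$ or $T$.} Thus $F$ is the force per unit mass, and it is attractive when positive. As $c\to0$ it tends to the known force $4e^{-r}$ between in-phase nonlinear Schr\"odinger solitons \cite{karpman,gordon}.

We next show that \eqref{eq:hyp} can be verified from the initial data alone. We fix $\gamma=1/10$, take $p\ge7$, and let
\begin{equation}
r_*=3p\ln(1/c)\ .
\end{equation}
We say that the solitons are \emph{released at rest} if initially all gaps exceed $r_*$, all $v_j$ vanish, and $\|w\|\le\max_je^{-r_j}$. A plain superposition of solitons on the pedestal is an example.

\subsection{Monotone tails}
The tails are monotone when $0\le\delta\le c^2$. In this range $\lambda$ is real and $b_1=4c^2[1+O(c)]$, so that both terms of \eqref{eq:F} are positive. For all $r\ge0$ we have
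\begin{equation}\label{eq:Fmono}
e^{-r}\le F\le Ce^{-0.9r}\ ,\qquad F'/F=-1+O(c^2)\ ,\qquad|G|\le CF\ .
\end{equation}

To follow a cluster of $N\ge2$ solitons released at rest, let $\eta=1/(4N^3)$ and define
\begin{equation}
\Sigma=\sum_{j<N}\int_{r_j}^\infty F\,dr\ ,\qquad\Lambda=-\sum_jjv_j\ ,\qquad B_k=\Sigma-\tfrac12|v|^2+k\eta\Lambda^2\quad(k=1,2)\ .
\end{equation}
We choose $q=B_2^{1/2}+\eta^{1/2}\Lambda/8$, which initially equals $\Sigma^{1/2}<c^p$. As long as \eqref{eq:hyp} holds and $q^2\le2\Sigma$, Eqs.~\eqref{eq:newton} and \eqref{eq:Fmono} give
\begin{equation}\label{eq:cluster}
\begin{gathered}
\dot\xi_j=v_j+O(\Sigma)\ ,\qquad\dot v_j+2\delta v_j=F(r_j)-F(r_{j-1})+O(c\Sigma)\ ,\\
\dot\Lambda+2\delta\Lambda=[1+O(c)]\Sigma\ .
\end{gathered}
\end{equation}
Integrating from rest shows that $|v_j|\le2\Lambda$, and the Cauchy-Schwarz inequality gives $\eta\Lambda^2\le|v|^2/4$. Using $\dot\Sigma=\sum_j\dot\xi_j[F(r_j)-F(r_{j-1})]$ we then find
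\begin{equation}\label{eq:dB}
\dot B_k=2\delta\bigl(|v|^2-2k\eta\Lambda^2\bigr)+[2k\eta+O(c)]\Lambda\Sigma+O(\Sigma^2)\ge\Sigma(\eta\Lambda-C\Sigma)\ .
\end{equation}
At a zero of $B_1$ we would have $2\Sigma\le|v|^2\le4N\Lambda^2$, and hence $\dot B_1>0$. Thus $B_1$ stays positive, which implies
\begin{equation}\label{eq:speed}
|v|^2\le4\Sigma\ ,\qquad\max(\eta\Lambda^2,\Sigma-2N\Lambda^2)\le B_2\le\Sigma\ .
\end{equation}
Therefore $(1+2N/\eta)^{-1}\le q^2/\Sigma\le(9/8)^2$, and \eqref{eq:cluster}--\eqref{eq:speed} give $\dot q\ge\eta^{1/2}\Sigma/16-\delta q/4$. These bounds reproduce the conditions in \eqref{eq:hyp} that involve $A$, with strict inequalities and with $A$ depending only on $N$. They hold at $t=0$, where \eqref{eq:newton} follows directly from \eqref{eq:pre}. By continuity they hold until $q$ reaches $c^p$.

Finally,
\[
\frac{d}{dt}\frac\Lambda\Sigma=1+O(c)+O(\delta+q)\frac\Lambda\Sigma\ ,
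\]
so that for small $c_0$ the ratio $\Lambda/\Sigma$ stays above any prescribed constant after a time of order one. From then on \eqref{eq:dB} gives $\dot B_2\ge B_2^2$. Hence $q$ reaches $c^p$ in finite time, and by \eqref{eq:Fmono} some gap is then smaller than $r_*$. For a pair, \eqref{eq:cluster} also gives $v_1-v_2\ge\Lambda$, so that $\dot r_1\le-\Lambda+C\Sigma<0$ after the transient.

We have proved that \emph{for $0\le\delta\le c^2$, in every cluster released at rest some gap shrinks to $r_*$ in finite time, however large the initial gaps are. For a pair the approach is strictly monotone after a transient of duration $O(1)$.} Pure attraction of stable solitons therefore occurs in an open region of parameters.

The drift law of \cite{leshem} is the limit $F\ll\delta^2$ of these equations. The force then varies slowly on the time scale $1/\delta$, and $\dot v_j$ is negligible for $t\gg1/\delta$. A pair at $\pm\xi$ obeys $\dot\xi\simeq-F(2\xi)/(2\delta)$. For $0<\delta<c^2$ and $\lambda\xi\gg1$ this is $be^{-2\sigma\xi}$, with $\sigma=\kappa-\lambda$ and
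\begin{equation}\label{eq:b}
b=-\frac1\delta\Bigl(1+\frac{c^2}{\sqrt{c^4-\delta^2}}\Bigr)[1+O(c)]<0\ .
\end{equation}
The divergence of $b$ at $\delta=c^2$ comes from keeping only one exponential; the force there is $(b_0+b_1r)e^{-\kappa r}$. In the opposite case $F\gg\delta^2$, which our estimates cover when $\delta\ll c^p$, the speed is $O(F^{1/2})$ by \eqref{eq:speed}. The first-order law then overestimates it by a factor of at least $F^{1/2}/(C\delta)$.

\subsection{Oscillatory tails}
For $\delta>c^2$ we have $\lambda=i\sigma_i$, with $\sigma_i=\sqrt{\delta^2-c^4}/\kappa$. By \eqref{eq:coef}, the vector $(b_1,b_0\sigma_i)$ differs by $O(c\delta)$ from $4(c^2,\sqrt{\delta^2-c^4})$, whose length is $4\delta$. Hence
\begin{equation}\label{eq:Fosc}
F(r)=\frac{4\delta}{\sigma_i}[1+O(c)]\,e^{-\kappa r}\sin(\sigma_ir+\theta)\ ,\qquad\theta=\arccos\frac{c^2}\delta+O(c)\ ,
\end{equation}
where $0<\theta<\pi$ and both corrections are independent of $r$. The positive zeros of the force are
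\begin{equation}\label{eq:rho}
\rho_n=\frac{n\pi-\arccos(c^2/\delta)+O(c)}{\sigma_i}\ ,\qquad n=1,2,\dots
\end{equation}
Since $\rho_1>1/\delta\gg r_*$, all of them lie in the range where \eqref{eq:newton} applies.

For a pair released at rest, with gap $r$, we use the slow variable $X=r+(v_2-v_1)/(2\delta)$, and choose $q=e^{-X/2}$ and $A=2$. While \eqref{eq:hyp} holds, $F$, $F'$ and $G$ are $O(q^{1.9})$, and \eqref{eq:newton} gives $\delta\dot X=-F(r)+O(q^{2.9})$. Since $\delta>c^2$ and $q\le c^7$, it follows that $|\dot q/q|\ll\delta$. Integrating $\dot v_j+2\delta v_j=O(q^{1.9})$ then gives $|v_j|\le Cq^{1.9}/\delta$, and hence $|r-X|\le q$. These bounds reproduce \eqref{eq:hyp} as before, so that
\begin{equation}\label{eq:X}
\delta\dot X=-F(X)+O(e^{-1.45X})
\end{equation}
for as long as $X\ge r_*-1$.

By \eqref{eq:Fosc}, $|F(X)|$ is at least $\delta e^{-X}$ times the distance from $X$ to the nearest zero of $F$. The force therefore dominates the error in \eqref{eq:X} outside the windows $|X-\rho_n|<\frac12e^{-\rho_n/3}$. It drives $X$ toward the windows with even $n$, which $X$ cannot leave.

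Consequently, \emph{a pair released at rest with $\rho_{2n-1}+e^{-\rho_{2n-1}/3}<r<\rho_{2n+1}-e^{-\rho_{2n+1}/3}$ satisfies $|r-\rho_{2n}|\le e^{-\rho_{2n}/3}$ at all sufficiently late times. A pair released at rest with $r<\rho_1-e^{-\rho_1/3}$ contracts to $r_*$ in finite time.}

For $\delta\gg c^2$ the zeros \eqref{eq:rho} approach the odd multiples of $\pi/(2\sigma_i)$ predicted perturbatively in \cite{malomed,cai}, and the shortest bond is $\rho_2\simeq3\pi/(2\delta)$. As $\delta$ decreases to $c^2$ the phase shifts by a quarter period, and the shortest bond diverges as $2\pi/\sqrt{\delta^2-c^4}$. The attractive interval $r_*<r<\rho_1$ then grows without bound, which is how pure attraction sets in.

\subsection{Finite pump strength}\label{sec:finite}
The sign of the drift coefficient at weak loss can be found without assuming that $c$ is small. For $\delta=0$ the soliton exists for $0<c<1/\sqrt6$, and is given by \cite{bs}
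\begin{equation}
U=\frac{\sigma^2}{\sqrt{1-2c^2}\cosh\sigma x-2c}\ ,\qquad\sigma^2=1-6c^2\ .
\end{equation}
The operator $2\mathcal H$ acts on real and imaginary parts as $L_+=1-\partial_x^2-6(U-c)^2$ and $L_-=L_++4(U-c)^2$, respectively. The kernel of $L_+$ is spanned by $U'$, which has a single node. Thus on odd functions $L_+\ge0$ and $L_-$ is positive definite. By Sturm's theorem an even zero mode of $L_-$ would then be nodeless. This is impossible, since it would have to be orthogonal to the nonzero constant $L_-(U-c)=-c(1-2c^2)$.

It follows that $\mathcal H$ is invertible on even functions, and that the bordered problem for $V$ is invertible. Hence $U$ and $V$ continue smoothly to small $\delta$, in spaces with weight exponent $\nu\in(\sigma/2,\sigma)$. At $\delta=0$,
\[
V=-2iL_-^{-1}U'\ ,\qquad M=2\langle U',L_-^{-1}U'\rangle>0\ .
\]
In our notation the projection formula of \cite{leshem} is $\dot\xi=-I_Y(2\xi)/(2\delta)$. It gives $b=\langle\mathcal VY,e^{\sigma x}a_\sigma\rangle/(2\delta M)$, where $a_\sigma e^{-\sigma x}$ is the slower tail of $U$. The amplitude $a_\sigma$ is the component of $\sigma^{-1}\int e^{\sigma x}\tilde g(U)\,dx$ along the slow eigenvector of $\mathsf K^2$, and is therefore continuous in $\delta$. At $\delta=0$ we have $a_\sigma=2\sigma^2/\sqrt{1-2c^2}$ and $\mathcal VY=[\tilde g(U)]'$. An integration by parts yields
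\begin{equation}\label{eq:bfinite}
\lim_{\delta\to0}\delta b=-\frac{\sigma^2a_\sigma^2}{2M}=-\frac{2(1-6c^2)^3}{(1-2c^2)M}<0\ ,
\end{equation}
in agreement with \eqref{eq:b} for small $c$. Thus \emph{for every $0<c<1/\sqrt6$ the drift coefficient is negative at sufficiently weak loss.} This statement concerns the coefficient only. We have proved stability and the error bounds for small $c$; numerically, the lossless soliton is known to be stable up to $|h|\approx0.077$ \cite{bs}.

\section{Conclusions}\label{sec:conc}
Highly detuned Kerr solitons obey Newton's equations with friction and a nearest-neighbor force. We derived these equations from the wave equation for any number of solitons, with error bounds that hold uniformly from the lossless to the overdamped regime. A single explicit formula gives the force for monotone tails, for oscillatory tails, and at the transition between them.

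The formula settles the sign question of \cite{leshem}. Stable solitons with monotone tails are purely attractive throughout the region $0<\delta\le|\psi_c|^2\le c_0^2$. By \eqref{eq:bfinite}, the repulsion found there at $\delta=0.185$ is an effect of finite loss, and does not follow from the monotonicity of the tails. For oscillatory tails at high detuning, attraction extends from $r_*$ to a separation of about $\pi/(2\delta)$ or more, beyond which the force is exponentially small in the detuning.

Our theory is set on the infinite line, and we have not computed the constants $c_0$ and $p$. It describes the motion down to gaps of order $\ln(1/c)$, and does not determine the outcome of the close encounter that follows. Locating the boundary between attraction and repulsion at finite loss remains an open problem.

\end{document}
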